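\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Short Proofs of the Theorems of Eyssidieux and Mok\\
on the Failure and the Validity of Gap Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $X=\Omega/\Gamma$ be the quotient of a bounded symmetric domain by a
torsion-free discrete group of automorphisms. A compact complex submanifold of
$X$ is a \emph{holomorphic geodesic cycle} if its second fundamental form
$\sigma$ vanishes, and is \emph{$\epsilon$-geodesic} if $\|\sigma\|\le\epsilon$
everywhere. Fix a totally geodesic complex submanifold $D\subset\Omega$ of
dimension $p$ through a base point $o$. Following Eyssidieux and Mok
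\cite{EM1,EM2}, the pair $(\Omega,D)$ has \emph{gap rigidity in the complex
topology} if, for some $\epsilon>0$ independent of $\Gamma$, all compact
$\epsilon$-geodesic submanifolds locally modelled on $D$ are totally geodesic.
It has the stronger property of \emph{gap rigidity in the Zariski topology} if
there is a Zariski-open neighbourhood of $T_oD$ in $\Gr(p,T_o\Omega)$, invariant
under the isotropy group, such that every compact complex submanifold whose
tangent planes all lift to that neighbourhood is totally geodesic.

Gap rigidity was established for diagonals in \cite{EM1}, for pairs coming from
Hodge theory by Eyssidieux \cite{Eys1,Eys2}, and for certain curves and for
quadric structures by Mok \cite{M1}. The article \cite{EM2} then proved two main
results. The first is that gap rigidity fails for
$(\Delta^2,\Delta\times\{0\})$. Its proof compares singular hyperbolic metrics
on an elliptic curve under isogenies. The second is that gap rigidity holds in
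the Zariski topology for all $(H_3)$-embeddings into irreducible domains. Its
proof uses moment maps, and intersection theory on the Grassmann bundles of $X$
and of the compact dual of $\Omega$. See \cite{M2} for a survey and \cite{Din}
for analogues in compact type. I know of no earlier proofs of the two results
other than those of \cite{EM2}.

This note gives shorter proofs of both, in full generality and with the
numbering of the theorems unchanged. The first follows from the Schwarz Lemma
applied to a square root. The second follows from a formula for the Laplacian of
one function on the submanifold, namely the logarithm of the modulus of the
equation of the excluded hypersurface, evaluated on unitary tangent frames. No
result of \cite{EM2} is assumed. The ideas taken from that article and from
other sources are recorded in \S3.

\section{Failure of gap rigidity by the Schwarz Lemma}

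\subsection{Statement of results and reduction to double covers}

The unit disk $\Delta$ carries the metric $2|dz|^2/(1-|z|^2)^2$ of curvature
$-2$, and hyperbolic Riemann surfaces carry the quotient metrics. We write $d$
for the distance, so that $|z|\le d(0,z)$ on $\Delta$. If $F:\Delta\to\Delta$
lifts a holomorphic map $f$ and $z$ lies over $x$, then
\[
\|df(x)\|=\frac{(1-|z|^2)\,|F'(z)|}{1-|F(z)|^2}.
\]

\begin{theo}[\cite{EM2}]
The pair $(\Delta^2,\Delta\times\{0\})$ does not have gap rigidity in the
complex topology.
\end{theo}

\begin{theo}[\cite{EM2}]
There are branched double covers $f_i:S_i\to T$ of compact Riemann surfaces of
genus $\ge2$ such that $\mu_i:=\sup\|df_i\|^2\to0$.
\end{theo}

In \cite{EM2} the surface $T$ is a double cover of an elliptic curve. Here it
may be any compact Riemann surface of genus $\ge 2$. We first deduce Theorem~1
from Theorem~2.

\begin{proof}
Let $C_i\subset S_i\times T$ be the graph of $f_i$. Take any $x\in S_i$, and
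uniformize $S_i$ and $T$ so that $0$ lies over $x$ and over $f_i(x)$. Then $C_i$
lifts to the graph of a map $F:\Delta\to\Delta$ with
\[
F(0)=0,\qquad |F'(z)|\le\frac{\sqrt{\mu_i}}{1-|z|^2}.
\]
These graphs converge to $\Delta\times\{0\}$ on compact sets, uniformly in the
choice of $x$. So $C_i$ is modelled on $\Delta\times\{0\}$ for large $i$.

The Christoffel symbols of $\Delta^2$ vanish at the origin. Hence, for the
tangent vector $v=(1,F'(0))$, which has length $\ge1$, $\sigma(v,v)$ is the
normal component of $(0,F''(0))$. Cauchy's estimate on $|z|=\frac12$ gives
$\|\sigma\|\le|F''(0)|\le\frac83\sqrt{\mu_i}$.

Finally, take for $x$ a ramification point. The graph of $F$ is then tangent to
$\Delta\times\{0\}$ at the origin. If it were totally geodesic it would equal
$\Delta\times\{0\}$, and $f_i$ would be constant.
\end{proof}

\subsection{Proof of Theorem 2}

\begin{lem}\label{root}
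Let $f:S\to T$ be a double cover of compact hyperbolic Riemann surfaces, branched
over a point $b\in T$. Then $\|df(x)\|^2\le4\,d(b,f(x))$ for all $x\in S$.
\end{lem}

\begin{proof}
Uniformize $S$ and $T$ so that $0$ lies over $x$ and over $b$ respectively.
Choose the lift $F:\Delta\to\Delta$ so that $d(0,F(0))=d(b,f(x))$. All zeros of
$F$ lie over the ramification point $f^{-1}(b)$, so they are double. Therefore
$F=\Phi^2$ for a holomorphic map $\Phi:\Delta\to\Delta$. The Schwarz--Pick Lemma
gives $|\Phi'(0)|\le1-|\Phi(0)|^2\le 1-|F(0)|^2$, whence
\[
\|df(x)\|^2=\frac{4\,|\Phi(0)|^2\,|\Phi'(0)|^2}{(1-|F(0)|^2)^2}
\le4|F(0)|\le4\,d(b,f(x)).\qedhere
\]
\end{proof}

Now fix $T$ of genus $\ge2$ and a nonconstant meromorphic function $u$ on $T$.
Choose a finite $\frac1i$-dense set $E_i\subset T$ avoiding the poles and the
critical points of $u$. The function $h_i=\prod_{c\in u(E_i)}(u-c)$ has a simple
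zero at every point of $E_i$. So the compact Riemann surface $S_i$ of
$\sqrt{h_i}$ is a connected double cover of $T$, branched over every point of
$E_i$ and possibly elsewhere. Its genus is at least that of $T$.
Lemma~\ref{root} gives $\mu_i\le4/i$, and Theorems 1 and 2 are proved. \qed

\medskip\noindent{\bf Remark.}
The same square root gives the best possible rate. Let $\epsilon=1/i\le\frac12$,
and take $F=\Phi^2$ as above at a point $x$ where $\|df_i\|$ attains its maximum
$\lambda$, with $d(b,f_i(x))\le\epsilon$. For $|z|\le\frac12$ we have
$d(0,z)<1$, so $|F(z)|\le\epsilon+\lambda$. Cauchy's estimate gives
$|\Phi'(0)|\le2\sqrt{\epsilon+\lambda}$. Thus
\[
\tfrac34\lambda\le|F'(0)|\le4\sqrt{\epsilon(\epsilon+\lambda)},
\]
which forces $\lambda<30\epsilon$. We may choose $E_i$ with $O(i^2)$ points, and
then $g(S_i)=O(i^2)$ and $\mu_i=O(1/g(S_i))$. The bound proved in \cite{EM2} is
$O(1/\sqrt{g(S_i)})$. The order $1/g(S_i)$ is optimal since, as computed there
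from the Gauss--Bonnet formula, $\|df_i\|^2$ has mean $2(g(T)-1)/(g(S_i)-1)$.

\section{Gap rigidity in the Zariski topology by a superharmonic function}

\subsection{Notations and standard facts}

We use only the basic theory of Hermitian symmetric spaces, for which see
\cite[Chapters IV and VIII]{Hel} and \cite[Chapter II]{Sat}.

\subsubsection{The curvature of an irreducible domain}

Let $\Omega=G/K$ be irreducible of dimension $n$, where $G$ is the identity
component of $\Aut(\Omega)$ and $K$ is the stabilizer of $o$. Write
$\mathfrak g^{\mathbb C}=\mathfrak k^{\mathbb C}\oplus V\oplus\overline V$ with
$V=T_o^{1,0}\Omega$. The group $K$ is compact and connected. Its Lie algebra is
$\mathfrak k=\mathbb R\sqrt{-1}H\oplus\mathfrak k'$, where
$\mathfrak k'=[\mathfrak k,\mathfrak k]$, the first summand is the centre, and
$\operatorname{ad}H$ is $1$ on $V$ and $-1$ on $\overline V$.

The Killing form $B$ is positive definite on $\sqrt{-1}\,\mathfrak k$, with
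$B(H,H)=2n$. It defines the invariant K\"ahler metric
$\langle v,w\rangle=B(v,\bar w)$ on $V$. The curvature is
$R(x,y)z=-[[x,y],z]$, so that
\begin{equation}\label{curv}
\langle R(v,\bar v)w,w\rangle=-B([v,\bar v],[w,\bar w])\qquad(v,w\in V).
\end{equation}
Every $G$-invariant tensor field on $\Omega$ is parallel, because parallel
transport along a geodesic is induced by elements of $G$.

For a $p$-plane $A\subset V$ with unitary basis $(e_j)$, put
$\Sigma(A)=\sum_j[e_j,\bar e_j]\in\sqrt{-1}\,\mathfrak k$. This does not depend
on the basis. The invariance of $B$ gives
\begin{equation}\label{trace}
B(Y,\Sigma(A))=\sum_j\langle[Y,e_j],e_j\rangle
\qquad(Y\in\sqrt{-1}\,\mathfrak k).
\end{equation}
In particular $B(H,\Sigma(A))=p$. If $\Sigma_0(A)$ denotes the component of
$\Sigma(A)$ orthogonal to $H$, it follows that
\begin{equation}\label{pyth}
\Sigma(A)=\frac p{2n}H+\Sigma_0(A),\qquad
\|\Sigma(A)\|^2=\frac{p^2}{2n}+\|\Sigma_0(A)\|^2.
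\end{equation}
The number $\|\Sigma_0(A)\|$ is $K$-invariant, so it makes sense for tangent
planes at any point of $\Omega$. Since $\Sigma(V)$ is fixed by $K$, it is a
multiple of $H$. By \eqref{pyth} and \eqref{curv}, therefore,
\begin{equation}\label{ric}
\Sigma(V)=\tfrac12H,\qquad \Ric_\Omega(v,\bar v)=-\tfrac12\|v\|^2 .
\end{equation}

\subsubsection{The condition $(H_3)$}

Let $D\ni o$ be a closed connected totally geodesic complex submanifold of
$\Omega$. It is an orthogonal product $D_1\times\dots\times D_r$ of irreducible
bounded symmetric domains, and it is an orbit of a subgroup of $G$ whose Lie
algebra is the sum of their Lie algebras $\mathfrak g_j$. Let
$H_j\in\mathfrak g_j^{\mathbb C}$ be the analogue of $H$ for $D_j$. The
restriction of $B$ to $\mathfrak g_j$ is $d_j$ times the Killing form of
$\mathfrak g_j$, for some $d_j>0$. The embedding $D\subset\Omega$ is called
$(H_3)$ if
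\[
\textstyle\sum_jd_jH_j\in\mathbb RH .
\]
This is the definition of \cite{EM2}. The $j$-th term there carries one more
factor, the ratio of $\Sigma(T_oD_j)$ to $H_j$ computed within $D_j$, but by
\eqref{ric} this factor is the same for all $j$. An \emph{$(H_3)$-holomorphic
geodesic cycle} is one uniformized by a translate of such a $D$.

\begin{lem}\label{h3}
The embedding $D\subset\Omega$ is $(H_3)$ if and only if $\Sigma_0(T_oD)=0$.
\end{lem}

\begin{proof}
Applying \eqref{ric} to each factor and rescaling the metric, we get
$\Sigma(T_oD)=\frac12\sum_jd_j^{-1}H_j$. If $\sum_jw_jH_j=cH$ with all $w_j>0$,
then letting both sides act on $T_oD_j$ gives $w_j=c$. So $\sum_jw_jH_j$ lies in
$\mathbb RH$ exactly when the $w_j$ are all equal and $\sum_jH_j=H$. This
condition is the same for $w_j=d_j$ as for $w_j=d_j^{-1}$.
\end{proof}

\subsection{Statement of results}

Let $0<p<n$. A $K$-invariant projective hypersurface
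$\mathcal Z_o\subset\Gr(p,V)$ has a well-defined translate
$\mathcal Z_x\subset\Gr(p,T_x\Omega)$ under $G$ at every $x\in\Omega$. We say
that a $p$-dimensional complex submanifold $S$ of $\Omega$ \emph{avoids}
$\mathcal Z$ if $T_xS\notin\mathcal Z_x$ for all $x\in S$. A submanifold of
$\Omega/\Gamma$ avoids $\mathcal Z$ if its preimage in $\Omega$ does.

\begin{prop}[\cite{EM2}]
A $p$-dimensional totally geodesic $D\ni o$ is $(H_3)$ if and only if
$T_oD\notin\mathcal Z_o$ for some $K$-invariant hypersurface
$\mathcal Z_o\subset\Gr(p,V)$.
\end{prop}

\begin{theo}[\cite{EM2}]
Let $\Omega$ be an irreducible bounded symmetric domain,
$\Gamma\subset\Aut(\Omega)$ a torsion-free discrete subgroup, and
$\mathcal Z_o\subset\Gr(p,V)$ a $K$-invariant hypersurface. Every compact
$p$-dimensional complex submanifold $S\subset\Omega/\Gamma$ which avoids
$\mathcal Z$ is an $(H_3)$-holomorphic geodesic cycle.
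\end{theo}

The statement in \cite{EM2} also assumes an $(H_3)$-embedding $D$ with
$T_oD\notin\mathcal Z_o$. We need neither this assumption nor Proposition~1 to
prove Theorem~3. The role of the proposition is to supply $\mathcal Z_o$, so
that the two statements together give gap rigidity in the Zariski topology for
every $(H_3)$-embedding into $\Omega$.

\subsection{A differential identity}

\begin{lem}\label{key}
Let $\mathcal Z_o\subset\Gr(p,V)$ be a $K$-invariant hypersurface. There is a
smooth $G$-invariant real function $\psi$ on the set of tangent $p$-planes of
$\Omega$ outside $\bigcup_x\mathcal Z_x$ with the following property. On every
$p$-dimensional complex submanifold $S\subset\Omega$ avoiding $\mathcal Z$, the
function $\psi_S(x)=\psi(T_xS)$ satisfies
\begin{equation}\label{main}
\Box\,\psi_S=-\|\sigma\|^2-\|\Sigma_0(T_xS)\|^2 .
\end{equation}
Here $\Box\psi_S=\sum_j\partial\bar\partial\psi_S(e_j,\bar e_j)$ and
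$\|\sigma\|^2=\sum_{j,k}\|\sigma(e_j,e_k)\|^2$ for a unitary basis $(e_j)$ of
$T_xS$.
\end{lem}

\begin{proof}
The bases $v=(v_1,\dots,v_p)$ of the planes in $\mathcal Z_o$ form a set whose
closure is an algebraic hypersurface of the vector space $V^p$. Its reduced
equation $P$ is unique up to a scalar, so $GL_p(\mathbb C)$ and $K$ multiply $P$
by characters:
\[
P(va)=(\det a)^mP(v),\qquad P(kv)=\chi(k)P(v).
\]
Here $mp=\deg P>0$. Moreover $\chi^n=(\det_V)^{mp}$. Indeed $K$ is connected,
both characters have differential zero on $\mathfrak k'$, and both take the
value $e^{\sqrt{-1}\,mnp\,\theta}$ at $\exp(\sqrt{-1}\,\theta H)$.

Fix $0\ne\eta\in\Lambda^nV$. For $g\in G$, $x=g(o)$ and $v\in(T_x\Omega)^p$, set
\[
\tau(v)=P(g_*^{-1}v)^n\,(g_*\eta)^{\otimes mp}
\in(\Lambda^nT_x\Omega)^{\otimes mp}.
\]
By the identity of characters, this is unchanged when $g$ is replaced by $gk$.
So $\tau$ is a $G$-invariant tensor field on the holomorphic tangent bundle. It
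is therefore parallel, and in particular holomorphic. For a plane
$A\notin\mathcal Z_x$ with basis $v$, define
\[
\psi(A)=\frac1{mn}\log\|\tau(v)\|^2-\log\|v_1\wedge\dots\wedge v_p\|^2 .
\]
This is independent of the basis and is $G$-invariant.

Now let $v$ be a local holomorphic frame of $TS$. Then $\tau(v)$ and
$v_1\wedge\dots\wedge v_p$ are nowhere vanishing holomorphic sections of
$(\Lambda^nT\Omega)^{\otimes mp}|_S$ and of $\Lambda^pTS$. Hence
\[
\partial\bar\partial\psi_S=-\frac pn\Ric_\Omega|_S+\Ric_S .
\]
By \eqref{ric} the first term has trace $p^2/2n$. By the Gauss equation,
\eqref{curv} and \eqref{pyth}, the second has trace
\begin{align*}
\sum_{j,k}\langle R(e_j,\bar e_j)e_k,e_k\rangle-\|\sigma\|^2
&=-\|\Sigma(T_xS)\|^2-\|\sigma\|^2\\
&=-\frac{p^2}{2n}-\|\Sigma_0(T_xS)\|^2-\|\sigma\|^2 .
\end{align*}
Adding the two traces gives \eqref{main}.
\end{proof}

\subsection{Proof of Proposition 1}

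Suppose that $T_oD\notin\mathcal Z_o$. Since $D$ is an orbit of a subgroup of
$G$, it avoids $\mathcal Z$ and $\psi_D$ is constant. By \eqref{main} we have
$\Sigma_0(T_oD)=0$, so $D$ is $(H_3)$ by Lemma~\ref{h3}.

For the converse we use the argument of Kempf and Ness \cite{KN}. Suppose that
$\Sigma_0(T_oD)=0$, and let $\xi\in\Lambda^pV$ be the exterior product of a
unitary basis of $T_oD$. Let $K'\subset K$ be the compact connected subgroup
with Lie algebra $\mathfrak k'$. Every $Y\in\sqrt{-1}\,\mathfrak k'$ is
orthogonal to $H$ and acts on $\Lambda^pV$ as a Hermitian operator. By
\eqref{trace}, $\langle Y\xi,\xi\rangle=B(Y,\Sigma(T_oD))=0$. Since
$e^t\ge1+t$, we get
\[
\|e^Y\xi\|\ge\langle e^Y\xi,\xi\rangle\ge\langle(1+Y)\xi,\xi\rangle=1 .
\]
So $0$ is not in the closure of the orbit of $\xi$ under the complex algebraic
group $K'\exp(\sqrt{-1}\,\mathfrak k')$. The orbit is constructible, so its
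closure is Zariski closed. Hence some polynomial $Q$ on $\Lambda^pV$ vanishes on
the orbit and has $Q(0)=1$.

After averaging over $K'$, we may assume that $Q$ is $K'$-invariant, still with
$Q(\xi)=0$ and $Q(0)=1$. Some homogeneous component of $Q$ of positive degree is
then nonzero at $\xi$. In the Pl\"ucker embedding it cuts out a hypersurface of
$\Gr(p,V)$ which misses $T_oD$. This hypersurface is $K$-invariant, because
$K=K'\exp(\mathbb R\sqrt{-1}H)$ and the second factor acts by scalars. \qed

\subsection{Proof of Theorem 3}

The group $\Gamma\cap G$ has finite index in $\Gamma$. Replacing $S$ by a finite
cover, we may thus assume $\Gamma\subset G$. The function given by
Lemma~\ref{key} on the preimage $\widetilde S\subset\Omega$ of $S$ then descends
to $S$. Since $S$ is compact and K\"ahler, the left side of \eqref{main} has
integral zero over $S$. Hence $\sigma=0$ and $\Sigma_0(T_xS)=0$ everywhere. Each
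component of $\widetilde S$ is therefore totally geodesic, and by
Lemma~\ref{h3} it is a translate of an $(H_3)$-embedded subdomain. \qed

\medskip\noindent{\bf Remark.}
The tensor $\tau$ gives an isomorphism
$K_S^{\otimes mn}\cong K_X^{\otimes mp}|_S$. Thus avoiding any invariant
hypersurface forces the relation $n\,c_1(S)=p\,c_1(X)|_S$ in real cohomology,
whose coefficients depend only on the two dimensions.

\section{Overview of the two proofs and their sources}

\subsection{The counterexample}

The use of graphs of double covers with well-distributed branch points is due to
Eyssidieux and Mok. To estimate the differential they take the branch points
over torsion points of an elliptic curve, descend two Poincar\'e metrics to that
curve, identify one as the pull-back of the other by an isogeny, and analyse
their poles. Lemma~\ref{root} replaces all four steps, and shows that density of
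the branch locus is enough. The principle that densely spaced totally ramified
values force a small derivative goes back to Bloch's theorem. Taking a square
root at such a value is a classical device, found for instance in Ahlfors' proof
of that theorem \cite{Ahl}.

\subsection{The rigidity theorem}

Turning an invariant hypersurface into a nowhere vanishing section over $S$ is
the strategy of \cite{M1,EM2}. The map $\Sigma$, its splitting along the centre,
and its combination with the Gauss equation appear in \cite{EM2}, which follows
the proof of the Arakelov inequality in \cite{Eys1}. The computation of the
Laplacian is an instance of Bochner's method for holomorphic sections, as in
\cite{KW}.

The simplification comes from the identity $\chi^n=(\det_V)^{mp}$, which
identifies the line bundle of the section at the outset. In \cite{EM2} that
bundle is obtained from the Picard group of the Grassmann bundle of the compact
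dual, with two undetermined exponents. Their ratio is found by integrating the
Poincar\'e--Lelong equation over the compact dual of $D$, and is carried back to
$\Omega$ by duality. The scalar curvature of $S$ is then compared with that of
$D$ by means of a moment map. Here the constant $p^2/2n$ is explicit in both
terms and cancels pointwise, so none of these steps is needed. The same formula
\eqref{main}, applied to $D$ itself, replaces the use of Kirwan's stratification
in the original proof of Proposition~1.

\end{document}
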